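\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}

\newcommand{\td}{[0,\infty)}
\newcommand{\bdelta}{{\bm{\delta}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\ybar}{\overline{y}}
\newcommand{\goesto}[1]{\xrightarrow{\;#1\;}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Robust Biomolecular Finite Automata: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Klinge, Lathrop, and Lutz's \emph{Robust Biomolecular Finite Automata} compiles any nondeterministic finite automaton into a mass action reaction network that runs it in real time, despite adversarial errors in the input, the initial state, the measurement, and the rate constants.
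We give a short, self-contained proof by simplifying the network.
The specification and the adversary are unchanged, the range of parameters is larger, and the network has linear size and at most three reactants per reaction.
The proof solves no differential equation.
It rests on one elementary lemma about the sign of a derivative.
\end{abstract}

\section{Introduction}\label{sec:intro}

Chemical reaction networks (CRNs) serve as a programming language for molecular devices, in large part because their kinetics can be approximated by DNA strand displacement~\cite{SSW10,Chen13}.
No laboratory sets a concentration or a rate constant exactly, so a molecular program should come with a proof that it tolerates error.
Nondeterministic finite automata (NFAs)~\cite{RS59} are a natural test case.
An automaton must process arbitrarily many symbols and remember its state through arbitrarily long pauses, so errors cannot be allowed to accumulate.

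Klinge, Lathrop, and Lutz~\cite{KLL} introduced input/output CRNs (I/O CRNs) and a precise notion of robustness for them.
Their main result is a uniform translation of NFAs into I/O CRNs that simulate them robustly and in real time.
Its proof, the only one we know of, runs through four appendices.
It solves the equations of a cascade that cleans the input, estimates the solutions with an inequality for the incomplete gamma function~\cite{Alzer}, and imports convergence theorems for a signal restoration network~\cite{Klinge16}.
The later robust circuits of Ellis, Klinge, and Lathrop~\cite{EKL} also rely on that restoration analysis.

The purpose of this paper is to prove the result without this machinery.
We keep the original architecture and make two changes.
First, each input cascade becomes a single autocatalytic species, which grows when its input is high and dies back when its input is low.
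Second, each state of the automaton is stored in a single bistable species, rather than in a pair with a conserved total.
In the resulting network no concentration exceeds $2$.
Tampering with rate constants therefore adds only a bounded term to the equation of each new species, while the forces that correct it are proportional to one large constant $K$.
It then suffices to check that a few derivatives point the right way.

For an NFA with $q$ states, $s$ symbols, and $d$ transitions, the network has $3q+s+2$ species besides its inputs, and $6q+d+4(s+2)$ reactions.
Compared with~\cite{KLL}, it uses one species fewer and one reaction more per state, and its cost per input is constant rather than logarithmic in $q$.
Both networks have at most three reactants per reaction.
We use the same input format, timing, output requirement, and four kinds of perturbation, with the same tolerance $\frac1{20}$.
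The output accuracy $\epsilon$ need only exceed the measurement error $\delta_h$, whereas~\cite{KLL} assumes $\epsilon>\delta_h+\delta_0$, with $\delta_0$ the error in the initial state.

Theorem~5.3 of~\cite{KLL} is worded for one particular network, and we prove its assertion for ours.
Some change of network is unavoidable if the full range of parameters is to be covered: Appendix~\ref{app:original} gives admissible parameters for which the original network fails.
That appendix is not used in our proof.

The ingredients have known sources.
The model, the requirement, the reset--transition--copy cycle, and the portal species with their reactions are from~\cite{KLL}, as is the plan of cleaning the inputs and restoring the states by cubic kinetics.
Iterating a map by letting two continuous registers drive each other in turn is an older device; see Branicky~\cite{Branicky}.
Our one-species switch and memory are versions of Schl\"ogl's two model reactions~\cite{Schlogl}, and Anderson, Joshi, and Deshpande~\cite{AJD} use the equation of the switch as a smoothed rectifier in chemical neural networks.
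The lemma on derivatives is a one-dimensional form of the classical invariance argument~\cite{Nagumo}.
Our contribution is the combination and the proof that it permits.

Sections~\ref{sec:crn} and~\ref{sec:req} recall the model and the definition of robustness.
Section~\ref{sec:switch} presents the switch, Section~\ref{sec:nfa} presents the simulation and proves the main theorem, and Section~\ref{sec:concl} concludes.
Appendices~\ref{app:switch}--\ref{app:portal} contain the three short calculations that complete the proof.

\section{Input/Output Reaction Networks}\label{sec:crn}

The definitions in this section and the next are those of~\cite{KLL}.

A \emph{reaction} is a triple $(\mathbf r,\mathbf p,k)$, in which distinct vectors $\mathbf r$ and $\mathbf p$ of natural numbers count the reactants and products of each species, and $k>0$ is the \emph{rate constant}.
We use chemical notation, with $\emptyset$ for the zero vector.
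An \emph{I/O CRN} $N=(U,R,S)$ has disjoint finite sets $U$ of \emph{input species} and $S$ of \emph{state species}, and a finite set $R$ of reactions, none of which changes the count of an input species.

A \emph{signal} on a set $V$ of species is a continuous function $\td\to\td^V$.\footnote{The text of~\cite{KLL} asks that signals be real analytic. Its ideal inputs vanish on intervals, so read literally they could present only the empty string. We use continuous signals, as in the signal spaces of~\cite{EKL}. Analytic perturbed inputs are a special case.}
A \emph{context} $(\bu,V,h)$ consists of an input signal $\bu$ on $U$, a set $V\subseteq S$ of output species, and a continuous \emph{measurement function} $h:\td^{S\cup U}\to\td^V$.
The exact measurement $h_0$ is the projection onto the coordinates in $V$.

Under \emph{deterministic mass action}, a reaction proceeds at $k$ times the product of the concentrations of its reactants, counted with multiplicity.
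The derivative of the state $\bx(t)\in\td^S$ is the sum, over all reactions, of this rate times $\mathbf p-\mathbf r$.
The \emph{output} is $h(\bx(t),\bu(t))$.
A lowercase letter denotes the concentration of the corresponding species.

We use only the standard facts that the solution from a given initial state is unique, is nonnegative, and exists for all time if it stays bounded~\cite{Teschl}.
They remain true when the rate constants are positive continuous functions of time.

\section{Requirements and Robustness}\label{sec:req}

A \emph{requirement} $\Phi=(\alpha,\phi)$ consists of a condition $\alpha$ on contexts and a relation $\phi$ between input and output signals.
Let $\bdelta=(\delta_u,\delta_h,\delta_0,\delta_k)$ be a vector of positive numbers, and let $|\cdot|$ be the Euclidean norm.
In a \emph{$\bdelta$-perturbed run} of $N$ from $\bx_0$ in the context $(\bu,V,h)$, an adversary replaces
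\begin{enumerate}
\item $\bu$ by a signal $\hat\bu$ with $|\hat\bu(t)-\bu(t)|\le\delta_u$ for all $t$;
\item $h$ by a measurement function $\hat h$ with $|\hat h-h|\le\delta_h$ everywhere;
\item $\bx_0$ by a state $\hat\bx_0$ with $|\hat\bx_0-\bx_0|\le\delta_0$; and
\item the rate constant $k$ of each reaction, separately, by a positive continuous function $\hat k$ with $|\hat k(t)-k|\le\delta_k$ for all $t$.
\end{enumerate}
We write $N\models_\epsilon^\bdelta\Phi$ if there is an initial state $\bx_0$ with the following property.
In each context $(\bu,V,h)$ satisfying $\alpha$, the output of each $\bdelta$-perturbed run from $\bx_0$ stays within $\epsilon$, at all times, of some signal $\bv$ for which $\phi(\bu,\bv)$ holds.

Our tool for verifying robustness is the following.

\begin{lemma}[Barrier Lemma]\label{lem:barrier}
Let $g$ be differentiable on a closed interval $J$ with left endpoint $t_0$, possibly unbounded, and let $\theta\in\mathbb R$.
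\begin{enumerate}
\item[(a)] If $g(t_0)\le\theta$, and $g'<0$ whenever $g=\theta$, then $g\le\theta$ on $J$.
\item[(b)] If $g(t_0)\le\theta+2$, and $g'\le-4$ whenever $g\ge\theta$, then $g\le\theta$ on $J$ from time $t_0+\frac12$ on.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $g(t)>\theta$, then at the last time before $t$ at which $g=\theta$ we would have $g'\ge0$.
(b) If $g>\theta$ throughout $[t_0,t_0+\frac12]$, then $g$ falls by at least $2$ there, a contradiction.
So $g\le\theta$ at some time in this interval, and (a) applies from that time.
\end{proof}

The hypothesis $g(t_0)\le\theta+2$ will always follow from the fact that our concentrations lie in $[0,2]$.

\section{Input Enhancement}\label{sec:switch}

An input that should be absent may have concentration $\frac1{20}$, and it may catalyze many transitions at once.
We therefore need a species that is substantial when the input is near $1$ and as small as we please when the input is near $0$.

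\begin{construction}\label{con:switch}
For an input species $X$ and a number $K\ge240$, the \emph{switch} has one state species $W$ and the reactions
\[
\emptyset\goesto{5}W,\qquad
X+W\goesto{2K}X+2W,\qquad
W\goesto{K}\emptyset,\qquad
2W\goesto{K}W.
\]
We call $W$ \emph{on} when $w\ge\frac9{10}$ and \emph{off} when $w\le 12/K$.
\end{construction}

With exact rate constants, $w'=5+Kw(2x-1-w)$.
A low input makes the growth rate negative and of order $K$, which holds $w$ at order $1/K$.
A high input removes this restraint, and the constant supply then lifts $w$ in a fixed time, however small $w$ was.

\begin{theorem}[Switch Theorem]\label{thm:switch}
Suppose that the rate constants of the switch are perturbed by at most $\frac1{20}$, that $w(0)\le\frac1{20}$, and that $x\le\frac{21}{20}$ at all times.
Then $w\le2$ at all times, and the following hold.
\begin{enumerate}
\item If $x\ge\frac{19}{20}$ on $[t-\frac12,t]$, then $W$ is on at time $t$.
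\item If $x\le\frac1{20}$ on $[t-\frac12,t]$, then $W$ is off at time $t$.
\item If $x\le\frac1{20}$ on $[0,t]$, then $w(t)\le\frac1{20}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:switch}.

\section{Robust I/O CRN Simulation of NFAs}\label{sec:nfa}

Let $M=(Q,\Sigma,\Delta,I,F)$ be an NFA with states $Q\ne\emptyset$, alphabet $\Sigma$, transitions $\Delta\subseteq Q\times\Sigma\times Q$, initial states $I$, and accepting states $F$.
For $A\subseteq Q$ and $a\in\Sigma$, put
\[
\Delta(A,a)=\{q\mid (p,a,q)\in\Delta\text{ for some }p\in A\}.
\]
A string $a_0\cdots a_{m-1}$ determines the sets
\begin{equation}\label{eq:sets}
A_0=I,\qquad A_{i+1}=\Delta(A_i,a_i),
\end{equation}
and $M$ \emph{accepts} the string if $A_m\cap F\neq\emptyset$.

We first recall the requirement $\Phi(M)$ of~\cite{KLL}.
The input species are $X_a$ for $a\in\Sigma\cup\{r,c\}$, where $r$ (reset) and $c$ (copy) are two new symbols.
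\begin{enumerate}
\item An \emph{$X_a$-pulse} is an interval $[b,b+4]$ on which all other inputs are $0$ and the concentration of $X_a$ lies in $[0,1]$, equals $1$ on $[b+1,b+2]$, and equals $0$ at $b$ and on $[b+3,b+4]$.
\item For $a\in\Sigma$, an \emph{$a$-event} is an interval $[b,b+12]$ made of an $X_r$-pulse, an $X_a$-pulse, and an $X_c$-pulse, in that order.
\item An input $\bu$ \emph{presents} $a_0\cdots a_{m-1}$ if it has $a_i$-events $[b_i,b_i+12]$, with $b_0\ge0$ and $b_{i+1}\ge b_i+12$, and is $0$ elsewhere.
Its \emph{terminus} $\tau(\bu)$ is $b_{m-1}+12$, or $1$ if $m=0$.
\end{enumerate}
(We allow consecutive events to touch, which only enlarges the set of inputs.)
The condition $\alpha$ says that $\bu$ presents a string, $V=\{Y_q\mid q\in F\}$, and $h=h_0$.
The relation $\phi(\bu,\bv)$ says that, at each time $t>\tau(\bu)$, some coordinate of $\bv(t)$ is $1$ if $M$ accepts this string, and all coordinates are $0$ if it does not.

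\begin{construction}\label{con:nfa}
Given $M$, $\bdelta$, and $\epsilon>\delta_h$, let
\[
\eta=\min\left\{\frac{\epsilon-\delta_h}{|Q|},\ \frac{10^{-5}}{|\Delta|+1}\right\},
\qquad K=\frac{150}{\eta}.
\]
The I/O CRN $N(M,\epsilon,\bdelta)$ contains a switch $W_a$, with this $K$, for each input $X_a$.
For each $q\in Q$ it has a \emph{memory species} $Y_q$, \emph{portal species} $Z_q$ and $\Zbar_q$, and the following reactions.
\begin{enumerate}
\item \emph{Reset:}\quad $W_r+Z_q\goesto{100}W_r+\Zbar_q$.
\item \emph{Transition:}\quad $W_a+Y_p+\Zbar_q\goesto{100}W_a+Y_p+Z_q$\quad for each $(p,a,q)\in\Delta$.
\item \emph{Copy:}\quad $W_c+Z_q\goesto{K}W_c+Z_q+Y_q$,\qquad $W_c+Y_q\goesto{K}W_c$.
\item \emph{Restoration:}\quad $Y_q\goesto{K}\emptyset$,\qquad $2Y_q\goesto{3K}3Y_q$,\qquad $3Y_q\goesto{2K}2Y_q$.
\end{enumerate}
In the initial state $\bx_0$, each $\Zbar_q$, and each $Y_q$ with $q\in I$, has concentration $1$.
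All other state species have concentration $0$.
\end{construction}

The memory species record the current set of states.
The first pulse of an event empties the portals, the second fills the portals of the successor states, and the third pulls each $y_q$ toward $z_q$.
The copy may be rough, because restoration afterward rounds $y_q$ to $0$ or $1$.

\begin{theorem}\label{thm:main}
Let $M$ be an NFA, and let $\epsilon$ and $\bdelta=(\delta_u,\delta_h,\delta_0,\delta_k)$ be positive, with
\[
\delta_u,\delta_0,\delta_k\le\tfrac1{20}\qquad\text{and}\qquad\delta_h<\epsilon.
\]
Then $N(M,\epsilon,\bdelta)\models_\epsilon^\bdelta\Phi(M)$.
\end{theorem}

For the proof, fix a context satisfying $\alpha$ and a $\bdelta$-perturbed run from $\bx_0$.
All concentrations below belong to this run, while pulses and events refer to the ideal input $\bu$.
Theorem~\ref{thm:switch} gives $w_a\le2$ and the following timetable for each $a\in\Sigma\cup\{r,c\}$.
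\begin{itemize}
\item[(T)] For each $X_a$-pulse $[b,b+4]$, the switch $W_a$ is on throughout $[b+1.5,\,b+2]$.
At all times $t\ge\frac12$ outside the intervals $(b,\,b+3.5)$ of these pulses, $W_a$ is off, so $w_a\le 12/K\le\eta$.
\end{itemize}

The portal species obey
\begin{equation}\label{eq:z}
z_q'=-\zbar_q'=G_q-L_q,\qquad
G_q=\sum_{(p,a,q)\in\Delta}\hat k\,w_ay_p\zbar_q,\qquad
L_q=\hat k\,w_rz_q,
\end{equation}
where each occurrence of $\hat k$ is its own function with values in $[99,101]$.
Thus $z_q+\zbar_q$ is constant, and it lies in $[\frac{19}{20},\frac{11}{10}]$.
The memory species obey
\begin{equation}\label{eq:y}
y_q'=K\big[f(y_q)+w_c(z_q-y_q)\big]+e_q,\qquad f(y)=y(1-y)(2y-1),
\end{equation}
where $e_q$ collects the errors in the five rate constants.
Whenever $y_q\le2$,
\[
|e_q|\le\tfrac1{20}\big(w_cz_q+w_cy_q+y_q+y_q^2+y_q^3\big)\le2 .
\]
At $y_q=2$ this gives $y_q'\le-6K+2<0$, so $y_q\le2$ by Lemma~\ref{lem:barrier}(a).
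Hence all concentrations stay in $[0,2]$, and the run exists for all time.

We use three descriptions of how a set $A\subseteq Q$ is stored at a given time.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ll}
 & for all $q\in A$ & for all $q\notin A$\\ \hline
$Z$ \emph{holds} $A$ & $z_q\ge\frac34$ & $z_q\le\frac14$\\
$Y$ \emph{holds} $A$ & $y_q\ge\frac23$ & $y_q\le\frac13$\\
$Y$ \emph{holds $A$ sharply} & $|y_q-1|\le\eta$ & $y_q\le\eta$
\end{tabular}
\end{center}
The next two lemmas are proved in Appendices~\ref{app:memory} and~\ref{app:portal}.

\begin{lemma}[Memory Lemma]\label{lem:memory}
Let $A\subseteq Q$, and let $J$ be a closed interval with left endpoint $t_0$.
\begin{enumerate}
\item \emph{(Keeping.)} If $Y$ holds $A$ at $t_0$, and at each time in $J$ either $w_c\le\frac1{20}$ or $Z$ holds $A$, then $Y$ holds $A$ throughout $J$.
\item \emph{(Sharpening.)} If $Y$ holds $A$ at $t_0$ and $W_c$ is off throughout $J$, then $Y$ holds $A$ sharply on $J$ from time $t_0+\frac12$ on.
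\item \emph{(Writing.)} If $W_c$ is on and $Z$ holds $A$ throughout $[t_0,t_0+\frac12]$, then $Y$ holds $A$ at $t_0+\frac12$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Portal Lemma]\label{lem:portal}
If $[b,b+12]$ is an $a$-event and $Y$ holds $A$ sharply throughout $[b+4,b+8]$, then $Z$ holds $\Delta(A,a)$ throughout $[b+8,b+12]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bu$ present $a_0\cdots a_{m-1}$ with events $[b_i,b_i+12]$, and define $A_i$ by~\eqref{eq:sets}.
Put $b_m=\infty$, $t_0=\frac12$, and $t_{i+1}=b_i+11.5$ for $i<m$.
We show by induction on $i\le m$ that
\begin{equation}\label{eq:ind}
Y\text{ holds }A_i\text{ sharply at all times }t\text{ with }t_i+\tfrac12\le t\le b_i+8.
\end{equation}
By (T), $W_c$ is off from $t_i$ to $b_i+8$.
By Sharpening, it is therefore enough to show that $Y$ holds $A_i$ at $t_i$.

At time $0$, $Y$ holds $A_0$.
No $X_c$-pulse begins before time $8$, so $w_c\le\frac1{20}$ on $[0,\frac12]$ by part~3 of Theorem~\ref{thm:switch}.
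By Keeping, $Y$ holds $A_0$ at $t_0$.

Now assume~\eqref{eq:ind} for some $i<m$.
Since $t_i+\frac12\le b_i+4$, the Portal Lemma shows that $Z$ holds $A_{i+1}$ throughout $[b_i+8,b_i+12]$.
By (T), $W_c$ is on throughout $[b_i+9.5,\,b_i+10]$.
By Writing, $Y$ holds $A_{i+1}$ at $b_i+10$, and by Keeping it still does at $t_{i+1}$.
This completes the induction.

Let $\bo$ be the measured output, and let $\chi\in\{0,1\}^V$ have coordinate $1$ at $Y_q$ exactly when $q\in A_m$.
Since $t_m+\frac12=\tau(\bu)$, the case $i=m$ of~\eqref{eq:ind} gives
\[
|\bo(t)-\chi|\le\delta_h+\eta\sqrt{|Q|}\le\epsilon\qquad\text{for all }t\ge\tau(\bu).
\]
For each $t\ge0$, let $\bv(t)$ be the point nearest to $\chi$ in the closed ball of radius $\epsilon$ about $\bo(t)$.
This point varies continuously and lies on the segment from $\bo(t)$ to $\chi$, so $\bv$ is a signal within $\epsilon$ of $\bo$.
It equals $\chi$ from time $\tau(\bu)$ on, so $\phi(\bu,\bv)$ holds.
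\end{proof}

\section{Conclusion}\label{sec:concl}

Robust simulation of an NFA requires little information about trajectories.
One needs to know only that certain levels are reached within half a time unit and that others are not crossed.
With one species per switch and one per stored bit, both facts can be read directly from the equations.
The argument uses the bounds on the input and the initial state only coordinate by coordinate.
The induction also applies to an infinite stream of events, where it shows that the correct set of states is held sharply at the end of each one.

We have chosen constants for ease of checking.
The rate constants are $O(1+|\Delta|+|Q|/(\epsilon-\delta_h))$, with a large numerical factor, and the switches and memory species are created and destroyed, as the model permits.
The network of~\cite{KLL} instead conserves its molecules and has rate constants independent of $|\Delta|$, but it uses initial concentrations exceeding $(34|Q|)^4/(\epsilon-\delta_h-\delta_0)$.
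It would be useful to know how small the rate constants and the concentrations can be made simultaneously.

\appendix

\section{Proof of Switch Theorem}\label{app:switch}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Whenever $w\le2$, the errors in the rate constants change $w'$ by at most $\frac1{20}(1+xw+w+w^2)\le1$.
Thus
\[
w'=Kw(2x-1-w)+e,\qquad 4\le e\le6.
\]
At $w=2$ we have $w'\le-\frac95K+6<0$, so $w\le2$ always, by Lemma~\ref{lem:barrier}(a).

If $x\ge\frac{19}{20}$ and $w\le\frac9{10}$, then $2x-1-w\ge0$, so $w'\ge4$.
Lemma~\ref{lem:barrier}(b), applied to $-w$, gives part~1.

If $x\le\frac1{20}$ and $w\ge12/K$, then $w'\le-\frac9{10}\cdot12+6<-4$.
Lemma~\ref{lem:barrier}(b) gives part~2.
Since $\frac1{20}\ge12/K$, Lemma~\ref{lem:barrier}(a) gives part~3.
\end{proof}

\section{Proof of Memory Lemma}\label{app:memory}

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
Fix $q\in Q$.
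Let $(\xi,\zeta)=(y_q,z_q)$ if $q\notin A$, and $(\xi,\zeta)=(1-y_q,1-z_q)$ if $q\in A$.
The three rows of the table then read $\zeta\le\frac14$, $\xi\le\frac13$, and $|\xi|\le\eta$.
At all times $\xi\in[-1,2]$, $\zeta\le\frac{11}{10}$, and $|\zeta-\xi|\le2$.
Since $f(1-y)=-f(y)$, equation~\eqref{eq:y} becomes, in both cases,
\[
\xi'=K\big[f(\xi)+w_c(\zeta-\xi)\big]+e,\qquad|e|\le2.
\]

\emph{Keeping.}
At $\xi=\frac13$ we have $f(\xi)=-\frac2{27}$, and either hypothesis gives $w_c(\zeta-\xi)\le\frac1{20}$.
Hence $\xi'\le K(\frac1{20}-\frac2{27})+2<0$, and Lemma~\ref{lem:barrier}(a) applies.

\emph{Sharpening.}
Since $w_c\le12/K$,
\[
\xi'=-K(1-\xi)(1-2\xi)\,\xi+\tilde e,\qquad|\tilde e|\le26.
\]
By Keeping, $\xi\le\frac13$ on $J$, so $(1-\xi)(1-2\xi)\ge\frac29$.
As $\frac29K\eta>30$, we get $\xi'\le-4$ whenever $\xi\ge\eta$, and $\xi'\ge4$ whenever $\xi\le-\eta$.
Apply Lemma~\ref{lem:barrier}(b) to $\xi$ and to $-\xi$.

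\emph{Writing.}
Suppose that $\xi\ge\frac13$.
Then $\zeta\le\frac14\le\frac34\xi$.
Also $f(\xi)\le\xi/8$, because the maximum of $(1-\xi)(2\xi-1)$ is $\frac18$.
Hence
\[
\xi'\le K\left(\frac\xi8-\frac9{10}\cdot\frac\xi4\right)+2\le-\frac K{30}+2\le-4,
\]
and Lemma~\ref{lem:barrier}(b) applies.
\end{proof}

\section{Proof of Portal Lemma}\label{app:portal}

\begin{proof}[Proof of Lemma~\ref{lem:portal}]
We use~\eqref{eq:z} and the timetable (T).

Let $q\notin\Delta(A,a)$.
Consider a transition $(p,a',q)$ and a time in $[b+1,b+12]$.
If $W_{a'}$ is off, then $w_{a'}\le\eta$.
Otherwise $a'=a$ and the time lies in $[b+4,b+8]$, so $p\notin A$ and $y_p\le\eta$.
In both cases $w_{a'}y_p\zbar_q\le4\eta$.
Therefore $G_q\le404|\Delta|\eta\le\frac1{100}$ on $[b+1,b+12]$.
On $[b+1.5,\,b+2]$ the switch $W_r$ is on, so $L_q\ge99\cdot\frac9{10}\cdot\frac1{10}>5$ whenever $z_q\ge\frac1{10}$.
Lemma~\ref{lem:barrier}(b) gives $z_q(b+2)\le\frac1{10}$.
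Since $z_q'\le\frac1{100}$, it follows that $z_q\le\frac15$ on $[b+2,b+12]$.

Now let $q\in\Delta(A,a)$, and choose $(p,a,q)\in\Delta$ with $p\in A$.
On $[b+4,b+12]$ the switch $W_r$ is off, so $L_q\le202\eta\le\frac1{100}$.
On $[b+5.5,\,b+6]$ the switch $W_a$ is on and $y_p\ge\frac9{10}$, so $G_q\ge99\cdot(\frac9{10})^2\cdot\frac1{10}>5$ whenever $\zbar_q\ge\frac1{10}$.
Lemma~\ref{lem:barrier}(b) gives $\zbar_q(b+6)\le\frac1{10}$.
Since $\zbar_q'\le\frac1{100}$, we have $\zbar_q\le\frac15$ on $[b+6,b+12]$, and there $z_q\ge\frac{19}{20}-\frac15=\frac34$.
\end{proof}

\section{Why the Network Must Change}\label{app:original}

The proof of Theorem~\ref{thm:main} is now complete.
This appendix justifies the remark in the introduction about the network $N_0$ of~\cite[Construction~5.2]{KLL}.
Theorem~5.3 there asserts that $N_0\models_\epsilon^\bdelta\Phi(M)$ whenever all four components of $\bdelta$ are below $\frac1{20}$ and $\epsilon>\delta_h+\delta_0$.

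Let $M$ have a single state $q$, both initial and accepting.
The logic of $N_0$ is then
\begin{align*}
y'=-\ybar'&=k_2\big[x_c^*(z\ybar-\zbar y)+y\ybar(y-\ybar)\big],\\
z'=-\zbar'&=k_1\Big[\textstyle\sum_{(q,a,q)\in\Delta}x_a^*\,y\zbar-x_r^*z\Big].
\end{align*}
Each enhanced input obeys $(x^*)'=k(x_n\overline{x}^*-x^*)$, with $x^*+\overline{x}^*$ constant.
Here $x_n$ is the top of a cascade, and it decays to $0$ if the input is absent.
None of the constants depends on $\Sigma$.

\begin{observation}
If $\Delta=\emptyset$, all components of $\bdelta$ are $0.04$, and $\epsilon=0.081$, then $N_0\not\models_\epsilon^\bdelta\Phi(M)$.
\end{observation}

\begin{proof}
Suppose that some initial state $\bx_0$ works.
Run $N_0$ on the zero input, with exact rate constants, from any state within $\delta_0$ of $\bx_0$.
The empty string is accepted, and the measurement may shift $y$ by $0.04$ in either direction (truncating at $0$).
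Hence $|y(t)-1|\le0.041$ for $t>1$.

The total $P=y+\ybar$ is constant and $x_c^*\to0$, so $y'=k_2y(P-y)(2y-P)+o(1)$.
Eventually each level that is not a root of this cubic can be crossed in only one direction.
So $y$ converges to a root, which must be $P$ or $P/2$.
Two runs that differ only in how $P$ is initially split solve the same scalar equation, whose right side is increasing in $y$ near $P/2$ for large $t$.
They cannot both converge to $P/2$, since their distance would eventually increase.
Thus $|P-1|\le0.041$ for every total $P$ that the adversary can produce in two ways.

Let $P_0\ge0.959$ be the total in $\bx_0$, and list the larger of its two parts first.
Adding $(0.7,0.7)\delta_0$ or $(0.6,0.8)\delta_0$ produces $P_0+0.056$.
Adding $(-0.9,0)\delta_0$ or $(-0.95,0.05)\delta_0$ produces $P_0-0.036$.
These totals differ by more than $0.082$, a contradiction.
\end{proof}

With the initial state prescribed in~\cite{KLL}, the difficulty is not confined to $\epsilon$ near $\delta_h+\delta_0$.

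\begin{observation}
Fix admissible $\bdelta$ and $\epsilon<\frac12$.
Let $\Sigma=\{a_0,\dots,a_j\}$, with a loop at $q$ on every symbol but $a_0$.
For large $j$, some $\bdelta$-perturbed run of $N_0$ from its prescribed initial state violates the requirement by more than $\epsilon$.
\end{observation}

\begin{proof}
Raise $x_{a_i}^*(0)$ from $0$ to $\delta_0/\sqrt j$ for $1\le i\le j$, and perturb nothing else.
Present either $a_0$ or $a_1$ during $[2,14]$, with the same copy pulse.
Both $y$, which starts at $1$, and the $x_{a_i}^*$ decay at most exponentially, at rates independent of $j$.
So $\zbar'\le C_1-C_2\sqrt j\,\zbar$ on $[0,15]$, for positive constants $C_1,C_2$.
As $j\to\infty$, the integral of $\zbar=1-z$ over $[0,15]$ therefore tends to $0$ in both runs.
By Gr\"onwall's inequality, the difference between the two values of $y(15)$ tends to $0$.
But the requirement needs $y(15)\le\epsilon$ for $a_0$ and $y(15)\ge1-\epsilon$ for $a_1$.
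\end{proof}

\end{document}
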